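\documentclass[12pt,reqno,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\co}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\p}{\mathfrak{P}}
\newcommand{\s}{\mathsf{s}}
\renewcommand{\t}{\mathsf{t}}
\newcommand{\Wedgem}{{\textstyle\bigwedge^{\mathrm{max}}}}
\DeclareMathOperator{\Pair}{Pair}

\title{Groupoid Polarizations in a Single Tangent Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hawkins proposed to quantize a Poisson manifold by convolving polarized
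half-forms on a symplectic groupoid. The product depends on a nondegeneracy
theorem for the symplectic form along the target fibers. I derive this theorem in
a few lines from the identity $X\cdot Y^{-1}\cdot Z=X-Y+Z$ in the tangent
groupoid. The same idea classifies totally complex polarizations. I also give
short proofs for the half-form connection and for the description of real
polarizations of Lie algebroids.
\end{abstract}

\maketitle

\section{Introduction}
Convolution on a groupoid is an integral over target fibers. In the quantization
scheme of Hawkins \cite{haw}, the objects being convolved are half-forms that are
constant along a polarization. For this to make sense, half-forms must carry a
connection along the polarization, and the product of two of them must yield
something that can be integrated. Theorems 5.2 and 5.3 of \cite{haw} address these
two needs.

That paper sets out a programme and does not label any result as its main theorem.
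I take Theorem 5.3, with its companion Theorem 5.2, to be the main one, because
the definition of the product rests on it. It is used in this way in
\cite{bcst,haw2}. The two classification results, Theorems 7.2 and 7.7, could also
claim the title, so I prove them as well. No result of \cite{haw} is assumed.

\subsection{Earlier Proofs}
The only proofs of Theorems 5.2, 5.3 and 7.7 that I know are the original ones.
For Theorem 5.2, Hawkins lifts projectable vector fields and first shows that a
distribution on the base is involutive. For Theorem 5.3, he describes the tangent
groupoid along the units, translates isotropy vectors there and back, and then
calculates with subspaces. That calculation twice distributes an intersection over
a sum, which needs further justification. For Theorem 7.7, he splits the tangent
bundle along the units, solves a factorization problem in components to find a
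complex structure on the base, and extends the result by counting ranks.

Theorem 7.2 has received more attention. Jotz and Ortiz \cite{j-o} found it
independently and gave a detailed proof. Drummond, Jotz and Ortiz \cite{d-j-o}
treat it through representations up to homotopy, and Zambon and Zhu \cite{z-z}
give a counterpart for graded manifolds.

\subsection{A Shorter Approach}
Three tangent vectors at the same arrow, with matching sources and targets, satisfy
\[
X\cdot Y^{-1}\cdot Z=X-Y+Z .
\]
A polarization is closed under products, and it is also a linear space. Playing the
two sides against each other gives a test for membership in the polarization
(Lemma~\ref{key}). The test applies directly at any arrow, with no splitting and no
assumption on ranks. Theorems 5.3 and 7.7 both follow from it.

The identity itself is not new. It is a form of the classical fact that composition
in a group-groupoid is determined by the group law \cite{b-s}, and the ternary
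product is that of Kock's pregroupoids \cite{koc}. My contribution is its
application to polarizations.

For Theorem 7.2 the gain is more modest. The bracket calculation below is
Hawkins's. What I add is a short proof of the description of linear foliations,
which he states without proof.

\subsection{Synopsis}
Section~\ref{Prelim} fixes notation, and Section~\ref{Lemmas} proves the two lemmas
on which the groupoid results depend. The main theorem is in Section~\ref{Half}.
The classification theorems are in Section~\ref{More}.

\section{Groupoid Preliminaries}
\label{Prelim}
Let $\G$ be a Lie groupoid over $M$, with source $\s$ and target $\t$.
Differentiating the structure maps makes $T_\co\G$ a groupoid over $T_\co M$; see
\cite{mac}. Its operations are linear on tangent spaces and commute with complex
conjugation. I write them as $\s X$, $\t X$, $X\cdot Y$ and $X^{-1}$, the product
being defined when $\s X=\t Y$. Put $T^\s\G:=\ker T\s$ and $T^\t\G:=\ker T\t$.

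\begin{definition}
\cite{haw} A \emph{polarization} of $\G$ is an involutive subbundle
$\P\subset T_\co\G$ that is \emph{Hermitian}, $\P^{-1}=\bar\P$, and
\emph{multiplicative}:
\[
\P_{\gamma\eta}=\{X\cdot Y\mid X\in\P_\gamma,\ Y\in\P_\eta,\ \s X=\t Y\}
\]
for all composable $\gamma,\eta$. On a symplectic groupoid, a polarization is also
required to be Lagrangian.
\end{definition}

Define real subspaces $\D$ and $\E$ of each tangent space by
$\D_\co:=\P\cap\bar\P$ and $\E_\co:=\P+\bar\P$. A superscript $\t$ or $\s$ denotes
the intersection with the kernel of $T\t$ or $T\s$, as in
$\E^\t=\E\cap T^\t\G$.

I need just one fact about a symplectic groupoid $(\Sigma,\omega)$: the bundles
$T^\s\Sigma$ and $T^\t\Sigma$ are each other's symplectic orthogonals \cite{c-d-w}.

\section{Two Lemmas}
\label{Lemmas}
Let $X,Y,Z$ be complex tangent vectors at the same $\gamma\in\G$, with $\s X=\s Y$
and $\t Y=\t Z$. Such triples form a vector space, on which
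$X\cdot Y^{-1}\cdot Z$ is a linear function. In that vector space,
\[
(X,Y,Z)=(X,Y,Y)-(Y,Y,Y)+(Y,Y,Z),
\]
and on each of the three terms the inverse cancels. Therefore
\begin{equation}
\label{identity}
X\cdot Y^{-1}\cdot Z=X-Y+Z .
\end{equation}

\begin{lem}
\label{key}
Let $\P$ be a polarization of $\G$, and $W\in\P_\gamma+\bar\P_\gamma$. If
$\s W\in\s(\P_\gamma)$ and $\t W\in\t(\P_\gamma)$, then $W\in\P_\gamma$.
\end{lem}
\begin{proof}
After subtracting an element of $\P_\gamma$, we may assume that
$W\in\bar\P_\gamma$, so that $W^{-1}\in\P$. Choose $X,Z\in\P_\gamma$ with
$\s X=\s W$ and $\t Z=\t W$. Then $X-W+Z=X\cdot W^{-1}\cdot Z$ lies in $\P_\gamma$,
and hence so does $W$.
\end{proof}

\begin{example}
On a Lie group, the conditions on $\s W$ and $\t W$ are vacuous, so every
polarization satisfies $\bar\P=\P$.
\end{example}

The second lemma is the first half of \cite[Lem.~5.1]{haw}.

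\begin{lem}
\label{base}
The subspace $\F_{\t(\gamma)}:=\t(\P_\gamma)$ depends only on the point
$\t(\gamma)$, and $\s(\P_\gamma)=\bar\F_{\s(\gamma)}$.
\end{lem}
\begin{proof}
Since $\t(X\cdot Y)=\t X$, multiplicativity gives
$\t(\P_{\gamma\eta})\subseteq\t(\P_\gamma)$. Two arrows with the same target are
right multiples of each other, so equality holds. Finally,
$\s(\P_\gamma)=\t(\bar\P_{\gamma^{-1}})$ by Hermiticity.
\end{proof}

\section{Half-Forms}
\label{Half}
\subsection{The Connection}
Suppose that $\P^\t$ has constant rank. Inversion followed by conjugation
preserves $\P$ and exchanges $\s$ with $\t$, so $\P^\s$ has constant rank too.
Half-forms are sections of a square root of the line bundle
\[
\Omega_\P:=\Wedgem\bigl(T^\t_\co\G/\P^\t\oplus T^\s_\co\G/\P^\s\bigr)^* .
\]
The \emph{Bott connection} is the flat $\P$-connection on $T_\co\G/\P$ given by
$\nabla_X(Y\bmod\P):=[X,Y]\bmod\P$.

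\begin{thm}[{\cite[Thm.~5.2]{haw}}]
\label{connection}
Let $\P$ be a polarization of $\G$ with $\P^\t$ of constant rank. The Bott
connection induces a flat $\P$-connection on $\Omega_\P$ and on any square root of
it.
\end{thm}
\begin{proof}
By Lemma~\ref{base}, the subbundle $\Q:=\P+T^\t_\co\G$ is $\{X\mid \t X\in\F\}$.
It is thus preserved by the flow of any real vector field tangent to the
$\t$-fibers, so $[\Gamma(T^\t_\co\G),\Gamma(\Q)]\subseteq\Gamma(\Q)$. As $\P$ is
involutive, this gives $[\Gamma(\P),\Gamma(\Q)]\subseteq\Gamma(\Q)$. Hence the Bott
connection restricts to $\Q/\P\cong T^\t_\co\G/\P^\t$, and by symmetry to
$T^\s_\co\G/\P^\s$. Flat partial connections pass to sums, duals, exterior powers
and square roots.
\end{proof}

\subsection{The Main Theorem}
The product of two half-forms differs from the required integrand by a square root
of $\Wedgem(\E^\t/\D^\t)$. The symplectic form trivializes this line.

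\begin{thm}[{\cite[Thm.~5.3]{haw}}]
\label{main}
Let $\P$ be a polarization of a symplectic groupoid $(\Sigma,\omega)$. At every
point, the kernel of $\omega$ restricted to $\E^\t$ is $\D^\t$. Consequently
$\dim\E^\t-\dim\D^\t$ is an even number $2k$, and contraction with $\omega^k/k!$ is
an isomorphism
\[
\Wedgem\E^\t\longrightarrow\Wedgem\D^\t .
\]
\end{thm}
\begin{proof}
Because $\P$ and $\bar\P$ are Lagrangian, the symplectic orthogonal of $\E$ is
$\D$. The kernel in question is therefore $\E^\t\cap(\D+T^\s\Sigma)$, which
contains $\D^\t$. Any $W$ in this kernel has $\t W=0$ and
$\s W\in\s(\D)\subseteq\s(\P)$, so $W\in\P$ by Lemma~\ref{key}. Being real, $W$
lies in $\D^\t$.

Thus $\omega$ descends to a symplectic form on $\E^\t/\D^\t$, and its top power is
a volume form there. This is the last assertion.
\end{proof}

Wherever $\E^\t$ and $\D^\t$ are bundles, this is a smooth bundle isomorphism. The
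hypothesis made in \cite{haw}, that $\P^\t$ has constant rank, was not needed. Even
with that hypothesis, $k$ must be allowed to depend on the point.

\begin{example}
On the symplectic plane, let $\F$ be spanned by $\partial_x+iy\,\partial_y$, and
polarize $\Pair(\R^2)$ by $\F\times\bar\F$. Then $\P^\t$ has rank $1$ everywhere,
but $k=0$ if the source lies on the line $y=0$, and $k=1$ otherwise.
\end{example}

\section{More About Polarizations}
\label{More}
\subsection{Totally Complex Polarizations}
When $\P+\bar\P$ is the whole tangent space, Lemma~\ref{key} describes $\P$
completely.

\begin{thm}[{\cite[Thm.~7.7]{haw}}]
\label{complex}
Let $\G$ be an $\s$-connected Lie groupoid with a complex structure whose
antiholomorphic tangent bundle $\P$ is a polarization. Then the anchor of its Lie
algebroid is an isomorphism onto $TM$, and $M$ has a unique complex structure whose
antiholomorphic tangent bundle $\F$ satisfies
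\begin{equation}
\label{exact}
\P=T(\t,\s)^{-1}(\F\times\bar\F).
\end{equation}
Over each connected component $N$ of $M$, the map $(\t,\s)$ is a covering of
$\Pair(N)$.
\end{thm}
\begin{proof}
Since $\P\oplus\bar\P=T_\co\G$, Lemmas~\ref{key} and \ref{base} give \eqref{exact},
with $\F$ as in Lemma~\ref{base}. No nonzero real vector lies in $\P$, so
$T(\t,\s)$ is injective and $\dim\G\leq2\dim M$. A vector tangent to the units is
its own inverse, so $\P\cap T_\co M\subseteq\P\cap\bar\P=0$ and
$\dim M\leq\frac12\dim\G$. Therefore $(\t,\s)$ is a local diffeomorphism, and in
particular the anchor is an isomorphism.

Near a unit, $(\t,\s)$ identifies $\P$ with $\F\times\bar\F$. So $\F$, like $\P$,
is a smooth involutive subbundle complementary to its conjugate. By the
Newlander--Nirenberg theorem, such a subbundle defines a complex structure. It is
unique, because \eqref{exact} forces $\F=\t(\P)$.

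The covering property is standard. Each map $\t:\s^{-1}(x)\to M$ is a local
diffeomorphism, so the orbits are open and connected, and are thus the components
of $M$. If $a$ and $b$ are local sections of this map over $U$ and $V$, and $H$ is
the discrete isotropy group at $x$, then $(u,h,v)\mapsto a(u)\,h\,b(v)^{-1}$ is a
diffeomorphism from $U\times H\times V$ to $(\t,\s)^{-1}(U\times V)$.
\end{proof}

\subsection{Real Polarizations of Lie Algebroids}
Let $A\to M$ be a vector bundle. Call an involutive subbundle $\p$ of $TA\to A$ a
\emph{linear foliation} if it is also a subbundle of $TA\to TM$ over some
submanifold. By a \emph{triple} $(\P_0,\P_1,\nabla)$ I mean a foliation
$\P_0\subseteq TM$, a subbundle $\P_1\subseteq A$, and a flat $\P_0$-connection on
$A/\P_1$. A local section of $A$ is \emph{stable} if it is parallel modulo $\P_1$.

The next proof works with scalar multiplication, following the point of view of
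Grabowski and Rotkiewicz \cite{g-r}. A much more general homogeneous Frobenius
theorem is in \cite{g-l}.

\begin{lem}
\label{linear}
Linear foliations correspond bijectively to triples. Locally there are coordinates
$(x,y)$ on $M$ and linear fiber coordinates $(u,v)$ on $A$ in which
\begin{equation}
\label{normal}
\p=\ker(dy,dv),\qquad \P_0=\ker dy,\qquad \P_1=\ker v,
\end{equation}
and $\nabla$ is trivial in the coordinates $v$ on $A/\P_1$.
\end{lem}
\begin{proof}
Let $h_r$ be multiplication by $r\in\R$ on $A$. Then $Th_r$ is scalar
multiplication in $TA\to TM$, so it maps $\p$ into $\p$. Fix $m\in M$. If $f$ is a
first integral of $\p$ near $0_m$, then so is $f\circ h_r$ where it is defined, and
so are
\[
f_0:=f\circ h_0\qquad\text{and}\qquad f_1:=\partial_r|_{r=0}\,(f\circ h_r).
\]
These are defined on all fibers near $m$, where they are respectively constant and
linear. At $0_m$ we have $df=df_0+df_1$. By the Frobenius theorem, we can therefore
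choose fiber-constant first integrals $y$ and fiber-linear first integrals $v$
whose differentials form a basis of the annihilator of $\p$ at $0_m$. Complete
these to coordinates $(x,y,u,v)$ on all fibers near $m$. Comparing ranks gives
$\p=\ker(dy,dv)$.

The local triples defined by these coordinates agree on overlaps. Indeed, $\P_0$ is
the image of $\p$ in $TM$, $\P_1$ is the vertical part of $\p$ along the zero
section, and $\xi$ is stable exactly when $T\xi(\P_0)\subseteq\p$.

Conversely, given a triple, take transverse coordinates $y$ for $\P_0$ and a
parallel frame $v$ of $(A/\P_1)^*$. Any other choice is locally of the form
$y'=y'(y)$, $v'=g(y)v$, so $\ker(dy,dv)$ is a well defined linear foliation. By
\eqref{normal}, the two constructions are mutually inverse.
\end{proof}

Now let $A$ be a Lie algebroid with anchor $\#$. A section $\xi$ of $A$ gives two
sections of $TA\to TM$: the derivative $T\xi$, and the core section $\hat\xi$,
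obtained by adding $\xi$ as a vertical vector to the derivative of the zero
section. Write $\dot f$ for $df$ regarded as a function on $TM$. The tangent Lie
algebroid $TA\to TM$ satisfies \cite{mac}
\begin{gather*}
[T\xi,T\zeta]=T[\xi,\zeta],\qquad [T\xi,\hat\zeta]=\widehat{[\xi,\zeta]},\qquad
[\hat\xi,\hat\zeta]=0,\\
(\#T\xi)\dot f=\bigl((\#\xi)f\bigr)^{\textstyle\cdot},\qquad
(\#\hat\xi)\dot f=(\#\xi)f .
\end{gather*}
A \emph{real polarization} of $A$ is a linear foliation that is a Lie subalgebroid
of $TA\to TM$.

\begin{thm}[{\cite[Thm.~7.2]{haw}}]
\label{real}
Real polarizations of $A$ correspond bijectively to triples such that, for all
local stable sections $\xi,\zeta$ and local sections $\lambda$ of $\P_1$:
\begin{enumerate}
\item $[\xi,\zeta]$ is stable;
\item $[\xi,\lambda]$ is a section of $\P_1$;
\item $\#\lambda$ is a section of $\P_0$;
\item the induced map $A/\P_1\to TM/\P_0$ takes $\nabla$ to the Bott connection.
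\end{enumerate}
\end{thm}
\begin{proof}
Use the coordinates of Lemma~\ref{linear}. Over $\P_0=\{\dot y=0\}$, the section
$T\xi$ lies in $\p$ exactly when $\xi$ is stable, and $\hat\lambda$ lies in $\p$
exactly when $\lambda$ lies in $\P_1$. These sections span $\p$, as the coordinate
frame shows. By the Leibniz rule, $\p$ is a subalgebroid if and only if their
brackets lie in $\p$ along $\P_0$ and their anchors are tangent to $\P_0$.

For $[T\xi,T\zeta]$ this is (1), and for $[T\xi,\hat\lambda]$ it is (2). For
$\#\hat\lambda$ it says that $(\#\lambda)y=0$, which is (3). For $\#T\xi$ it says
that $(\#\xi)y$ is constant along $\P_0$, that is, $\#\xi$ is parallel for the Bott
connection. This is (4), since stable sections locally span $A$.
\end{proof}

\section{Outlook}
Lemma~\ref{key} uses neither involutivity nor the fact that vectors in $\P$ can be
factored. So the proof of Theorem~\ref{main} applies to any Hermitian family of
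Lagrangian subspaces that is closed under products, whether or not it is smooth.
This may help with the singular polarizations that arise in examples. The analytic
questions raised in \cite{haw}, concerning fall-off conditions, cohomological wave
functions and the choice of $\mathrm{C}^*$-completion, are not addressed here.

\end{document}
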